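\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\tf}{tf}
\DeclareMathOperator{\dv}{div}
\newcommand{\bh}{\bar h}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}

\title[Cornered Einstein metrics and the constraint equations]{Formal cornered asymptotically hyperbolic Einstein metrics via the constraint equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of McKeown's formal existence and uniqueness theorem for cornered asymptotically hyperbolic Einstein metrics, and corrects one of its clauses. The constraint equations are imposed on the finite boundary, where they reduce to constancy of the scalar curvature. What is left is a determined system, which is solved at each order by linear algebra. The original assertion of smooth existence to infinite order is shown to be false in every boundary dimension $n\geq3$. It holds exactly when a scalar invariant of the corner vanishes, and it holds without that condition if logarithms of the distance to the corner are admitted. All the other assertions are proved as originally stated.
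\end{abstract}

\maketitle

\section{Introduction}

This paper concerns asymptotically hyperbolic (AH) Einstein metrics whose conformal infinity $(M^n,[h])$, $n\geq2$, has a boundary $S$. The Einstein space then has a second, finite boundary face $Q$, which meets $M$ in a corner along $S$.

When $S$ is empty, the formal theory is due to Fefferman and Graham \cite{FG12}. Nozaki, Takayanagi and Ugajin \cite{NTU12} studied the cornered problem with $Q$ umbilic of constant mean curvature, and for $n=3$ they solved the linearized equations to first order at the corner. McKeown found a normal form for cornered metrics \cite{McK16} and used it to treat the nonlinear problem in all dimensions \cite{McK17}. Our aim is a simpler proof of the main theorem of the latter paper.

Fix a defining function $\rho$ for $S$ in $M$ and a number $\lambda\in(-1,1)$, and put $\theta_0=\cos^{-1}(-\lambda)$. The metrics in question live on $[0,\theta_0]\times M$, with $Q=\{\theta=\theta_0\}$, and have the form
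\begin{equation}\label{normal}
 g=\csc^2(\theta)\,[d\theta^2+h_\theta].
\end{equation}
Here $h_\theta$ belongs to McKeown's class $\cM=\cM(\theta_0,M)$ of families of smooth AH metrics on $M$, recalled in Section~\ref{back}. We write $\bh_\theta=\rho^2h_\theta$. For $1\leq m\leq\infty$, we call $h_\theta\in\cM$ a \emph{solution of order $m$} if
\begin{itemize}
\item[(a)] $h_0\in[h]$;
\item[(b)] $\partial_\theta\bh_\theta|_{\rho=0}=0$;
\item[(c)] away from the corner, $Q$ has second fundamental form $K_Q=\lambda g|_{TQ}$;
\item[(d)] $|\Ric(g)+ng|_g=O(\rho^m)$.
\end{itemize}
From order $n$ on, the theory depends on the following equation in $\nu$:
\begin{equation}\label{hyper}
 \frac{d}{d\theta}\Big[\sin^n(\theta)\,{}_2F_1\big(n-\nu,\nu+1;\tfrac n2+1;\sin^2\tfrac\theta2\big)\Big]_{\theta=\theta_0}=0 .
\end{equation}
This is the characteristic equation of \cite{McK17} with $s=n$. For each $\nu$, its left side is a nonzero analytic function of $\theta_0\in(0,\pi)$. So for all but countably many $\theta_0$ it has no integer solution.

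\begin{theorem}\label{main}
Let $(M^n,[h])$, $\rho$ and $\lambda$ be as above.
\begin{enumerate}
\item There is a solution of order $n$, and $\bh_\theta$ is unique modulo $O(\rho^n)$.
\item With $R$ denoting scalar curvature, the function
\[
 \cB=\rho^{-n}\big(R(h_{\theta_0})+n(n-1)\big)\big|_S
\]
is the same for all solutions of order $n$. It vanishes if a solution of order $n+1$ exists, and it always vanishes if $n=2$.
\item Suppose \eqref{hyper} has no integer solution. Then there is a family satisfying \textup{(a)--(d)} with $m=\infty$, whose expansion at $S$ may contain powers of $\log\rho$ from order $\rho^n$ on. It can be chosen in $\cM$ if and only if $\cB\equiv0$. If the $\bh_\theta$ of two solutions of order $\infty$ differ by $o(\rho^n)$, then they differ by $O(\rho^\infty)$.
\end{enumerate}
\end{theorem}

This contains every assertion of \cite[Theorem 1.1]{McK17} but one. It is claimed there that, under the hypothesis of (3), a solution of order $\infty$ always exists in $\cM$. We prove that claim for $n=2$. In every other dimension it is false, so that either the condition $\cB\equiv0$ or a relaxation of smoothness is unavoidable.

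\begin{theorem}\label{counter}
For every $n\geq3$ and every $\lambda\in(-1,1)$ there is a smooth conformal class on $\mathbb T^{n-1}\times[0,1]$ with $\cB\not\equiv0$. This class has no solution of order $n+1$.
\end{theorem}

The proof in \cite{McK17} works with an overdetermined indicial system in seven parts. At each order four parts are solved. The other three are recovered from the Bianchi identity, after adjusting an auxiliary conformal factor at $\theta=0$, and a different selection of equations is needed at order $n$. That argument rests on a singular Sturm--Liouville analysis and on the mapping properties of a Green's operator.

We start instead from $Q$. There the constraint equations say only that $R(h_{\theta_0})=-n(n-1)$, and one application of the Bianchi identity shows that they need be imposed nowhere else. We are left with the tangential part of the Einstein tensor. This is a determined system whose singular part at $\theta=0$ is a \emph{scalar} operator, so one lemma gives the regularity of all components. At each order there are as many boundary conditions as constants of integration. Existence therefore follows from uniqueness, which takes a few lines. As a by-product, (b) turns out to follow from (c) and (d), so uniqueness holds without it, as was expected in \cite{McK17}.

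Several of the ingredients come from earlier work. The gauge \eqref{normal}, the expansion in $\rho$, and the scalar equation leading to \eqref{hyper} are taken from McKeown. The splitting into constraint and evolution equations is classical in general relativity, and it is already used for this problem in \cite[Section 4]{NTU12}. That the momentum constraint is automatic on an umbilic boundary is also the key observation of Fournodavlos and Smulevici \cite{FS21} in the Lorentzian setting. The function $\cB$ is, up to a nonzero factor, the singular Yamabe obstruction of Andersson, Chru\'sciel and Friedrich \cite{ACF92} for the conformal class induced on $Q$; see also \cite{Gra17}. The shape of the expansion at $\theta=0$ is that of \cite{FG12}. No theorem of these papers is used below. We rely only on standard curvature identities, the Frobenius method, and Borel summation.

Section~\ref{back} fixes definitions and notation. Section~\ref{ode} solves the ordinary differential equations that arise at each order. Section~\ref{ein} reduces the Einstein condition to these equations and proves both theorems.

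\section{Background}\label{back}

As in \cite{McK17}, $S$ is compact. Estimates are understood near $S$ and uniformly in $\theta$. A metric $h$ on $M\setminus S$ is a \emph{smooth AH metric} if $\bh=\rho^2h$ extends to a smooth metric on $M$ with $|d\rho|_{\bh}=1$ on $S$. A conformal class of smooth metrics on $M$ determines a class $[h]$ of smooth AH metrics. Any two of these differ by a smooth positive factor equal to $1$ on $S$.

If $n=2$ or $n$ is odd, $\cM$ consists of the families $h_\theta$, $0\leq\theta\leq\theta_0$, of smooth AH metrics for which $\bh_\theta$ is smooth on $[0,\theta_0]\times M$. If $n\geq4$ is even, one asks instead that $\bh_\theta$ be smooth for $\theta>0$, be $C^{n-1}$ up to $\theta=0$, and have there an asymptotic expansion $\sum_{i\geq0}(\theta^n\log\theta)^iu_i$ with each $u_i$ smooth on $[0,\theta_0]\times M$. As usual, asymptotic expansions may be differentiated term by term.

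The inward unit normal to $Q$ for \eqref{normal} is $-\sin(\theta_0)\partial_\theta$. Hence
\[
 K_Q=\tfrac12\sin(\theta)\,\partial_\theta\big(\csc^2(\theta)h_\theta\big)\big|_{\theta_0}
 =\lambda g|_{TQ}+\tfrac12\csc(\theta_0)\,\partial_\theta h_\theta|_{\theta_0},
\]
and (c) is equivalent to $\partial_\theta h_\theta|_{\theta_0}=0$.

\subsection*{Notation}
A prime denotes $\partial_\theta$, and
\[
 D=\theta\partial_\theta,\qquad \Lambda u=u''-(n-1)\cot(\theta)\,u'.
\]
Fix $h_*\in[h]$ and put $\tau=\rho^2h_*$. Choose a collar $S\times[0,\varepsilon)_\rho$ with $\partial_\rho$ normal to $S$. Over the collar, identify $TM$ with $TM|_S$ by $\tau$-parallel transport along the $\rho$-lines. We write $[U]_\gamma$ for the coefficient of $\rho^\gamma$ in the expansion of $U$.

Let $\cV\to S$ be the bundle of $\tau$-symmetric endomorphisms of $TM|_S$. Let $I$ be the identity, $N$ the orthogonal projection onto the normal line, and $\tf$ the trace-free part. For $\varphi\in\cV$, we denote the normal-normal entry by $\varphi^\perp$. We write the tangential block as $\mathring\varphi+\varphi^\top(I-N)$, where $\mathring\varphi$ is trace-free and $\varphi^\top$ is a scalar.

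We describe a family by $h_\theta=h_*(\Phi\,\cdot,\cdot)$. Conditions (a)--(c) then say that $\Phi|_{\theta=0}$ is scalar, $\Phi|_{\rho=0}=I$, and $\Phi'|_{\theta=\theta_0}=0$. In particular, they imply
\begin{equation}\label{series}
 \Phi\sim I+\sum_{\gamma\geq1}\rho^\gamma\varphi_\gamma(\theta),
 \qquad \tf\varphi_\gamma(0)=0,\qquad \varphi_\gamma'(\theta_0)=0,
\end{equation}
where each $\varphi_\gamma(\theta)$ is a section of $\cV$.

\section{ODE Analysis}\label{ode}

\subsection{Function Spaces}
Let $\cF$ be the ring of smooth functions on $(0,\theta_0]$ that are given near $0$ by a convergent series $\sum_{j\geq j_0}\sum_{k=0}^{k_0}c_{jk}\theta^j\log^k\theta$, with $j\in\mathbb Z$. It is closed under differentiation and integration. Put
\[
 \omega=\theta^n\quad(n\text{ odd}),\qquad \omega=\theta^n\log\theta\quad(n\text{ even}).
\]
Call a monomial $\theta^j\log^k\theta$ \emph{allowed} if it is a product of non-negative integer powers of $\theta^2$ and $\omega$. Let $\cR\subset\cF$ be the subring of functions containing only allowed monomials. Each element of $\cR$ is a polynomial in $\omega$ with coefficients in $C^\infty([0,\theta_0])$. Let $\cI\subset\cR$ consist of the functions containing neither of the monomials $1$ and $\omega$.

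An allowed monomial stays allowed when its power of $\log\theta$ is lowered. So if $u\in\cR$, then $Du$ lies in $\cR$ and has no constant term. Also, neither $1$ nor $\omega$ is a product of two nonconstant allowed monomials. It follows that
\begin{equation}\label{ideal}
 \cI\text{ is an ideal of }\cR\text{ containing }\theta^2\text{ and }(Du)(Dv)\text{ for all }u,v\in\cR.
\end{equation}
We write $\cR(\cV)$ for the finite sums $\sum u_i(\theta)\psi_i$ with $u_i\in\cR$ and $\psi_i\in C^\infty(S,\cV)$, and define $\cI(\cV)$ in the same way.

\begin{lemma}\label{reg}
If $\kappa\in\mathbb R$ and $\theta^2f\in\cI$, then every solution of $\Lambda u+\kappa u=f$ on $(0,\theta_0]$ lies in $\cR$.
\end{lemma}

\begin{proof}
The equation can be written
\begin{equation}\label{fuchs}
 D(D-n)u=\theta^2f+\theta^2(\beta Du-\kappa u),
\end{equation}
where $\beta=(n-1)(\theta\cot\theta-1)/\theta^2$ is even and analytic. So $\theta=0$ is a regular singular point with exponents $0$ and $n$. By the Frobenius method \cite[Chapter 4]{CL55}, the homogeneous solutions lie in $\cF$. Their Wronskian is a multiple of $\sin^{n-1}\theta$, and variation of parameters gives $u\in\cF$.

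Suppose $u\notin\cR$. Among the monomials $\theta^j\log^k\theta$ of $u$ that are not allowed, take $j$ least and then $k$ greatest. By the choice of $j$, every monomial $\theta^j\log^l\theta$ on the right of \eqref{fuchs} lies in $\cI$. If $j\neq0,n$, the left side contains $\theta^j\log^k\theta$, a contradiction. If $j=0$ or $j=n$, then $k\geq1$ and the left side contains $\theta^j\log^{k-1}\theta$. This lies in $\cI$ only if $j=n$ is even and $k=1$. But then $\theta^j\log^k\theta=\omega$ is allowed, again a contradiction.
\end{proof}

\subsection{The Indicial Problem}
Put $\kappa_\gamma=\gamma(\gamma+1-n)$. We call $\gamma$ an \emph{indicial root} if $\Lambda u+\kappa_\gamma u=0$ has a nonzero solution with $u(0)=0=u'(\theta_0)$.

\begin{lemma}\label{roots}
There is no indicial root in $[0,n-1]$, and every indicial root solves \eqref{hyper}.
\end{lemma}

\begin{proof}
Let $u$ be as in the definition, and put $w=\sin^{1-n}(\theta)\,uu'$. If $0\leq\gamma\leq n-1$, then $\kappa_\gamma\leq0$, so $w'=\sin^{1-n}(\theta)\big((u')^2-\kappa_\gamma u^2\big)\geq0$. Since $w(\theta_0)=0$, we get $w\leq0$. Thus $u^2$ is nonincreasing, and $u(0)=0$ forces $u\equiv0$.

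For any $\gamma$, the substitution $u=\sin^n(\theta)\,y(x)$ with $x=\sin^2\frac\theta2$ gives the hypergeometric equation
\[
 x(1-x)y_{xx}+\tfrac{n+2}2(1-2x)y_x-(n-\gamma)(\gamma+1)y=0.
\]
So the bracket in \eqref{hyper}, with $\nu=\gamma$, is the solution with exponent $n$ at $\theta=0$. Every solution vanishing at $0$ is a multiple of it.
\end{proof}

For $\varphi\in\cV$, define
\[
 \sigma_\gamma(\varphi)=\varphi^\perp+\gamma\varphi^\top,\qquad
 L_\gamma\varphi=\kappa_\gamma\mathring\varphi-(n-2)\,\sigma_\gamma(\varphi)\,(I-\gamma N).
\]
Since $\sigma_\gamma(I-\gamma N)=1$, the maps $\varphi\mapsto\mathring\varphi$ and $\varphi\mapsto\sigma_\gamma(\varphi)(I-\gamma N)$ are projections that annihilate each other. So $\cV$ is the sum of three smooth subbundles on which $L_\gamma$ acts by the constants $\kappa_\gamma$, $2-n$ and $0$.

\begin{proposition}\label{indicial}
Suppose $\gamma\geq1$ is not an indicial root. Let $\theta^2f\in\cI(\cV)$ and $c\in C^\infty(S)$. Then the problem
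\begin{equation}\label{bvp}
 \Lambda\varphi+L_\gamma\varphi=f,\qquad \varphi'(\theta_0)=0,\qquad
 \sigma_\gamma(\varphi(\theta_0))=c,\qquad \tf\varphi(0)=0
\end{equation}
has exactly one solution, and it lies in $\cR(\cV)$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{reg} on each of the three subbundles. It shows that the solution of the differential equation with any smooth Cauchy data at $\theta_0$ lies in $\cR(\cV)$. In particular, it has a value at $\theta=0$. If $\cV$ has rank $d$, then over each point of $S$ the boundary conditions are $d+1+(d-1)=2d$ linear equations for the $2d$ Cauchy data, and they depend smoothly on the point. So it is enough to prove uniqueness.

Let $f=0$ and $c=0$. Then $\sigma=\sigma_\gamma(\varphi)$ solves $\Lambda\sigma+(2-n)\sigma=0$ with zero Cauchy data at $\theta_0$, so $\sigma\equiv0$. Since $\varphi(0)$ is scalar and $\sigma_\gamma(I)=\gamma+1\neq0$, this gives $\varphi(0)=0$. Then $\mathring\varphi\equiv0$, because $\gamma$ is not an indicial root. Now $\Lambda\varphi=0$, so $\sin^{1-n}(\theta)\varphi'$ is constant. It vanishes at $\theta_0$, and hence $\varphi\equiv\varphi(0)=0$.
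\end{proof}

\section{Einstein Metrics: Formal Existence and Obstruction}\label{ein}

For a family $h=h_\theta$, define the endomorphisms and functions
\begin{gather*}
 A=\tfrac12h^{-1}h',\qquad a=\tr A,\qquad Z=h^{-1}\Ric(h)+(n-1)I,\qquad z=\tr Z=R(h)+n(n-1),\\
 T=Z-\frac{z}{2(n-1)}I,\qquad q(A)=-aA+\frac{a^2-\tr A^2}{2(n-1)}I .
\end{gather*}
The conformal change formula for the Ricci tensor gives
\begin{equation}\label{Z}
 Z=\bh^{-1}\big(\rho^2\Ric(\bh)+(n-2)\rho\nabla^2_{\bh}\rho\big)
 +\big(\rho\Delta_{\bh}\rho+(n-1)(1-|d\rho|^2_{\bh})\big)I ,
\end{equation}
where $\Delta=\tr\nabla^2$. Thus $Z$, $z$ and $T$ are smooth up to $S$ and vanish there.

\begin{lemma}\label{equations}
Let $g$ be given by \eqref{normal}, and put $E=\Ric(g)+ng$ and $G=E-\frac12(\tr_gE)g$. Then
\[
 G=-\tfrac12H\,d\theta^2+d\theta\otimes C+C\otimes d\theta+h(W\cdot,\cdot),\qquad W=P-(\tr P)I,
\]
where
\begin{align*}
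 H&=2(n-1)\cot(\theta)\,a-a^2+\tr A^2+z,\\
 C&=\dv_hA-d_Ma,\\
 P&=-A'+(n-1)\cot(\theta)A+T+q(A).
\end{align*}
\end{lemma}

\begin{proof}
Let $\hat g=d\theta^2+h$. By the Riccati, Codazzi and Gauss equations, the normal, mixed and tangential parts of $\Ric(\hat g)$ are $-a'-\tr A^2$, $C$, and $h^{-1}\Ric(h)-A'-aA$. The conformal change formula gives
\[
 E=\Ric(\hat g)+(n-1)\csc(\theta)\nabla^2_{\hat g}\sin\theta+\big(\csc(\theta)\Delta_{\hat g}\sin\theta+n\big)\hat g,
\]
and $\csc(\theta)\nabla^2_{\hat g}\sin\theta=-d\theta^2+\cot(\theta)\,h(A\cdot,\cdot)$. So $E$ has mixed part $C$, and its normal and tangential parts are
\[
 E_{00}=-a'+\cot(\theta)a-\tr A^2,\qquad F=-A'+(n-1)\cot(\theta)A+\cot(\theta)aI-aA+Z.
\]
These satisfy $\tr F-E_{00}=H$ and $F=P+\frac{H}{2(n-1)}I$. Now substitute them into $G=E-\frac12(E_{00}+\tr F)\hat g$.
\end{proof}

\begin{lemma}\label{reduce}
Let $h_\theta\in\cM$ satisfy \textup{(c)}. Then \textup{(d)} holds if and only if, for all $\gamma<m$,
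\[
 [P]_\gamma=0\ \text{ on }(0,\theta_0]\qquad\text{and}\qquad [z]_\gamma=0\ \text{ at }\theta=\theta_0 .
\]
\end{lemma}

\begin{proof}
Since $n\geq2$, the linear maps $E\mapsto G$ and $P\mapsto W$ are invertible. So $|E|_g$ is comparable to $\sin^2(\theta)\big(|H|+|\rho C|_\tau+|P|_\tau\big)$. The quantities $\sin^2(\theta)H$, $\sin^2(\theta)\rho C$ and $\sin^2(\theta)P$ are smooth expressions in $\bh$, $D\bh$, $D^2\bh$ and their derivatives along $M$. Their $\rho$-derivatives are therefore bounded up to $\theta=0$. By Taylor's theorem, (d) holds if and only if $H$, $\rho C$ and $P$ vanish to order $m$ at $S$ for each $\theta>0$.

At $\theta_0$ we have $A=0$, so $C=0$ and $H=z$ there. This proves necessity. For sufficiency we use the Bianchi identity $\dv_gG=0$. In terms of $\hat g$, it reads
\[
 \dv_{\hat g}G=(n-1)\cot(\theta)\,G(\partial_\theta,\cdot)-\cot(\theta)(\tr_{\hat g}G)\,d\theta,
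\]
and its tangential and normal parts are
\begin{align*}
 C'+\big(a-(n-1)\cot\theta\big)C&=-\dv_hW,\\
 H'+\big(a-(n-2)\cot\theta\big)H&=2\dv_hC+2\cot(\theta)\tr W-2\tr(AW).
\end{align*}
The operator $\rho\nabla^h$ has smooth coefficients and preserves the order of vanishing at $S$. Suppose $P$ and $z|_{\theta_0}$ vanish to order $m$. Integrating the first equation from $\theta_0$ shows that $\rho C$ does too. Integrating the second then shows the same for $H$.
\end{proof}

\begin{remark}
Since $T|_S=0$, the equation $[P]_0=0$ says that $A'=(n-1)\cot(\theta)A+q(A)$ over $S$. As $A(\theta_0)=0$, it forces $A|_S\equiv0$. So (c) and (d) imply (b).
\end{remark}

\begin{lemma}\label{linear}
Let $\Phi\sim I+\sum_{\gamma\geq1}\rho^\gamma\varphi_\gamma$. Then $[P]_0=0$ and $[z]_0=0$, and for $\gamma\geq1$,
\begin{equation}\label{coeff}
 -2[\Phi P]_\gamma=\Lambda\varphi_\gamma+L_\gamma\varphi_\gamma-f_\gamma,\qquad
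 [z]_\gamma=(n-1)(n-\gamma)\,\sigma_\gamma(\varphi_\gamma)+b_\gamma,
\end{equation}
where $f_\gamma$ and $b_\gamma$ are determined by $h_*$ and $\varphi_1,\dots,\varphi_{\gamma-1}$. If these coefficients lie in $\cR(\cV)$, then $\theta^2f_\gamma\in\cI(\cV)$.
\end{lemma}

\begin{proof}
Since $A=\frac12\Phi^{-1}\Phi'$, the $\tau$-symmetric endomorphism $-2\Phi P$ is given by
\begin{equation}\label{evolution}
 -2\Phi P=\Lambda\Phi-2\Phi\big(T+2A^2+q(A)\big).
\end{equation}
Both $T$ and $A$ are $O(\rho)$. So at order $\rho^\gamma$, the coefficient $\varphi=\varphi_\gamma$ enters the last term only through $-2[T]_\gamma$.

In \eqref{Z}, the term $\rho^\gamma\varphi$ contributes at order $\rho^\gamma$ only when all derivatives fall on $\rho^\gamma$. Put
\[
 U=N\varphi+\varphi N-\varphi=\varphi^\perp N-\varphi^\top(I-N)-\mathring\varphi .
\]
By the usual variation formulas, the contributions to $\rho^2\Ric(\bh)$, $\rho\nabla^2_{\bh}\rho$ and $1-|d\rho|^2_{\bh}$ are
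\[
 \tfrac12\gamma(\gamma-1)\big(U-(\tr\varphi)N\big),\qquad -\tfrac12\gamma U,\qquad \varphi^\perp .
\]
The contribution to $2[Z]_\gamma$ is therefore
\begin{multline*}
 \kappa_\gamma U-\gamma(\gamma-1)(\tr\varphi)N+\big(2(n-1)\varphi^\perp-\gamma\tr U\big)I\\
 =-\kappa_\gamma\mathring\varphi+\sigma_\gamma(\varphi)\big((2n-2-\gamma)I-(n-2)\gamma N\big).
\end{multline*}
Its trace is $2(n-1)(n-\gamma)\sigma_\gamma(\varphi)$. It follows that the contribution to $-2[T]_\gamma$ is $L_\gamma\varphi$, which proves \eqref{coeff}.

Finally, $f_\gamma$ is the coefficient of $\rho^\gamma$ in $2\Phi(T+2A^2+q(A))$, computed with $\Phi=I+\sum_{j<\gamma}\rho^j\varphi_j$. The coefficients of $\Phi$, $\Phi^{-1}$ and $T$ are polynomials in the $\varphi_j$ and their derivatives along $S$. Moreover, $\theta^2(2A^2+q(A))$ is quadratic in $\theta A=\frac12\Phi^{-1}D\Phi$. So $\theta^2f_\gamma\in\cI(\cV)$ by \eqref{ideal}.
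\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas~\ref{reduce} and~\ref{linear}, a family in $\cM$ satisfying (a)--(c) is a solution of order $m$ if and only if, for $1\leq\gamma<m$,
\begin{equation}\label{step}
 \Lambda\varphi_\gamma+L_\gamma\varphi_\gamma=f_\gamma,\qquad
 (n-1)(n-\gamma)\,\sigma_\gamma(\varphi_\gamma(\theta_0))=-b_\gamma(\theta_0).
\end{equation}
For $\gamma\neq n$, these equations and the boundary conditions in \eqref{series} form a problem of type \eqref{bvp}.

\emph{Part (1).} By Lemma~\ref{roots}, Proposition~\ref{indicial} applies successively for $\gamma=1,\dots,n-1$. It determines $\varphi_1,\dots,\varphi_{n-1}$ uniquely and places them in $\cR(\cV)$. This proves uniqueness. For existence, take a cutoff function $\chi$ equal to $1$ near $0$, and set
\begin{equation}\label{sum}
 \Phi=I+\sum_\gamma\chi(\rho/\varepsilon_\gamma)\,\rho^\gamma\varphi_\gamma ,
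\end{equation}
with the $\varepsilon_\gamma$ so small that $\Phi$ is positive. Conditions (a)--(c) hold exactly, because they hold term by term. If $n\geq3$, the family lies in $\cM$ by the definition of $\cR$. If $n=2$, then $T\equiv0$ and $L_\gamma=0$. By induction, $f_\gamma=0$ and the solution of \eqref{bvp} is $\varphi_\gamma=\frac{c}{\gamma+1}I$. So the family is independent of $\theta$, and it again lies in $\cM$.

\emph{Part (2).} By \eqref{coeff}, $\cB=b_n(\theta_0)$, which involves only the uniquely determined $\varphi_1,\dots,\varphi_{n-1}$. For $\gamma=n$, the second equation in \eqref{step} says that $\cB=0$.

Now let $n=2$. Write $\tau=dr^2+J^2dx^2$, where $r$ is the distance to $S$. Put $\ell=\partial_r\log J$ and $v=r+\frac12\ell|_{r=0}\,r^2$. The Gauss curvature of $v^{-2}\tau$ is
\[
 -v^2(\ell_r+\ell^2)+v(v_{rr}+\ell v_r)-v_r^2+O(r^3)=-1+O(r^3).
\]
Extend $v$ to a defining function on $M$. The constant family $h_\theta=v^{-2}\tau$ has $P=0$ and $z=O(\rho^3)$. It is thus a solution of order $3$, and $\cB=0$.

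\emph{Part (3).} By hypothesis and Lemma~\ref{roots}, Proposition~\ref{indicial} now applies for every integer $\gamma\geq1$. So for $\gamma>n$, each $\varphi_\gamma$ is determined by its predecessors. This is the uniqueness statement.

The condition $\cB\equiv0$ is necessary for a solution of order $\infty$, by (2). If it holds, then the second equation in \eqref{step} is satisfied automatically at $\gamma=n$. We solve \eqref{bvp} there with any $c$, and continue to all orders. Each $\varphi_\gamma$ is a finite sum $\sum_i\omega^i\varphi_{\gamma,i}$ with smooth coefficients, and $\chi(\rho/\varepsilon_\gamma)\rho^\gamma\varphi_{\gamma,i}\to0$ in $C^{\gamma-1}$ as $\varepsilon_\gamma\to0$. As in Borel's lemma, if $\varepsilon_\gamma\to0$ fast enough, then \eqref{sum} defines a family in $\cM$ with these Taylor coefficients. (For $n=2$ it is again independent of $\theta$.) This family is a solution of order $\infty$.

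If $\cB\not\equiv0$, we let $\varphi_\gamma$, for $\gamma\geq n$, be a polynomial in $\xi=\log\rho$ with coefficients in $\cR(\cV)$. We have $\rho\partial_\rho(\rho^\gamma\varphi)=\rho^\gamma(\gamma+\partial_\xi)\varphi$. So Lemma~\ref{linear} holds with $\gamma+\partial_\xi$ in place of $\gamma$ in $L_\gamma$, $\sigma_\gamma$ and $n-\gamma$, and with $f_\gamma$, $b_\gamma$ polynomial in $\xi$. The operator $n-\gamma-\partial_\xi$ is surjective on polynomials, even for $\gamma=n$. Choose a polynomial $c$ with
\[
 (n-1)(n-\gamma-\partial_\xi)c=-b_\gamma(\theta_0).
\]
It remains to solve \eqref{bvp} with $\gamma+\partial_\xi$ in place of $\gamma$. Since $\partial_\xi$ lowers degree and $\theta^2\cR\subset\cI$, Proposition~\ref{indicial} gives the coefficients of $\varphi_\gamma$ one at a time, starting from the highest power of $\xi$. We sum as before. The proof of Lemma~\ref{reduce}, with the expansion in the terms $\rho^\gamma\xi^k$ in place of the Taylor expansion, gives (d) with $m=\infty$.
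\end{proof}

\begin{remark}
The obstruction is missed in the order-$n$ step of \cite[Section 5]{McK17}. There $F$ is made $O(\rho^{n+1})$, and the coefficient $\alpha=[E_{00}]_n$ is then asserted to vanish at $\theta_0$. Since $E_{00}=\tr F-H$, its value is in fact $\alpha(\theta_0)=-\cB$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $\delta$ be the flat metric on $M=(\mathbb R/2\pi\mathbb Z)^{n-1}\times[0,1]$. Let $\rho$ be the distance to $S$ near $S$, and take $h_*=\rho^{-2}\delta$, so that $Z(h_*)=0$ near $S$. The indices $s,t$ refer to the torus, $n$ refers to $\rho$, and $\mu,\nu$ run over both. Put
\[
 Y=\cos(x^1)\big((dx^1)^2-(dx^2)^2\big),
\]
which is tangential and trace-free. Let $u$ solve $\Lambda u+\kappa_{n-2}u=0$ with $u(\theta_0)=1$ and $u'(\theta_0)=0$. By Lemma~\ref{reg}, $u\in\cR$.

For $\epsilon\in\mathbb R$, take $\varphi_\gamma=0$ for $\gamma<n-2$, and $\varphi_{n-2}=\epsilon uY$. These solve \eqref{step}, since $f_\gamma$ and $b_\gamma$ vanish for $\gamma\leq n-2$. Let $\varphi_{n-1}$ be the solution of \eqref{step} given by Proposition~\ref{indicial}. It is a polynomial in $\epsilon$ with no constant term. Define $h_\theta$ by \eqref{sum}. Lemmas~\ref{reduce} and~\ref{linear} do not use (a), so they show that $h_\theta$ is a solution of order $n$ for its own conformal infinity $[h_0]$.

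The invariant $\cB=[z]_n(\theta_0)$ of this class is a polynomial in $\epsilon$ with no constant term, and we compute its linear term. Near $S$ we have $\bh_{\theta_0}=\delta+\epsilon\psi+O(\epsilon^2)$, where $\psi=\rho^{n-2}Y+\rho^{n-1}\eta(x)$ for some symmetric tensor $\eta$. By the trace of \eqref{Z},
\[
 \partial_\epsilon z|_{\epsilon=0}
 =\rho^2\big(\partial^\mu\partial^\nu\psi_{\mu\nu}-\Delta\tr\psi\big)
 +(n-1)\rho\big(\partial_\rho\tr\psi-2\partial^\mu\psi_{\mu n}\big)+n(n-1)\psi_{nn}.
\]
At order $\rho^n$, the tensor $\eta$ contributes $2(n-1)\partial^s\eta_{sn}-2(n-1)\partial^s\eta_{sn}=0$, while $Y$ contributes $\partial^s\partial^tY_{st}=-\cos x^1$. Hence
\[
 \cB=-\epsilon\cos x^1+O(\epsilon^2),
\]
which is not identically zero for small $\epsilon\neq0$. By Theorem~\ref{main}(2), the class $[h_0]$ has no solution of order $n+1$.
\end{proof}

\end{document}
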